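\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ann}{\mathrm{Ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\title[Giant Indecomposable Summands]{Giant Indecomposable Summands in the
Persistent Homology of Random Planar Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homology of a bifiltration splits uniquely into indecomposable summands. One
may hope that for random data these summands are small, or become small after
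discretization or erosion. We show that both hopes fail. For $n$ random points
in the plane with random function values, the first homology of the sublevel
\v{C}ech or Rips bifiltration has, with probability $1-O(1/n)$, an
indecomposable summand of pointwise dimension linear in $n$. So does every
module within a fixed interleaving distance of it, when lengths are measured in
units of the typical spacing of the points. The summand is created by
near-critical continuum percolation: as small scales are discarded, the size of
the largest summand drops from linear to polylogarithmic exactly at the
percolation threshold.
\end{abstract}

\maketitle

\section{Introduction}

\subparagraph{Motivation.}
With one parameter, persistent homology breaks into bars, each of dimension at
most one at every scale. With two parameters there is still a unique
decomposition, but the algebra puts no limit on the size of the pieces. Whether
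decomposing is a good way to summarize data therefore depends on what happens
for typical inputs.

Alonso, Kerber and Skraba~\cite{aks} proved that the standard bifiltrations of a
Poisson sample have non-interval summands with high probability. Their
obstructions consist of a few points and certify a summand of dimension at least
two. They asked how non-interval summands are distributed, and whether
discretization, or erosion in the sense of Bjerkevik~\cite{bjerkevik}, would
change the typical structure of the decomposition. Their theorem leaves an
attractive scenario open: noise is local, so a random module might split into
many small pieces, at least after a small approximation. We show that this
scenario fails already in the plane.

\subparagraph{Contribution.}
Sample $n$ points of the unit square together with function values, from any
continuous joint density, and multiply all lengths by $\sqrt n$. Let $M_n$ be
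the first homology, over any field, of the sublevel offset (\v{C}ech) or
sublevel Rips bifiltration. We prove that there are $c,\eps>0$ such that, with
probability $1-O(1/n)$,
\begin{quote}
\emph{every module that is $\eps$-interleaved with $M_n$ has an indecomposable
summand of pointwise dimension at least $cn$}
\end{quote}
(Theorem~\ref{thm:main}). The order is optimal, since $M_n$ has pointwise
dimension at most $2n$. The statement covers $M_n$ itself, its restriction to a
fine grid that does not depend on $n$, and its erosions by at most $\eps$.

We also locate the source of the giant summand. Take a uniform Poisson sample,
and restrict $M_n$ to radii at least $r_0$ and function values at least $s_0$,
where $s_0>0$ is below an absolute constant. Let $\lambda_c$ be the critical
intensity for percolation of unit disks. The largest summand has linear
dimension if $s_0r_0^2<\lambda_c$, and at most polylogarithmic dimension if
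$s_0r_0^2>\lambda_c$ (Theorem~\ref{thm:threshold}).

Isolated point patterns cannot produce such a summand, so the proof uses a
different mechanism. The dual of $M_n$ has a basis of holes in the offset. Near
the percolation threshold these holes are large, and they contain many unusually
large empty disks. The radii and lifetimes of the disks give a hole a
\emph{word} that every morphism must respect and that no other hole repeats
within a polynomial distance. We then find two incomparable parameters such that
the holes at each are bounded, while the two families of holes together form a
network across the sample, joined at holes with words. A morphism must have the
same diagonal entry throughout this network. Finally, the randomness of the
words forces the off-diagonal entries to vanish on a linear number of holes.

\subparagraph{Related work.}
The closest result is that of~\cite{aks}. It covers all dimensions and more
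bifiltrations than ours, but it gives no growing lower bound on the size of a
summand. In degree zero, Alonso and Kerber~\cite{ak} showed that a constant
fraction of the summands are intervals in expectation. Buchet and
Escolar~\cite{be} constructed arbitrarily large indecomposables by hand. Bauer
and Scoccola~\cite{bs} proved that every finitely presented multiparameter
module is close to \emph{some} indecomposable module; see also~\cite{bgs}. This
holds for sums of intervals too, whereas our theorem concerns \emph{every}
nearby module. Dey, Jendrysiak and Kerber~\cite{djk} give a decomposition
algorithm whose speed in practice benefits from small summands. Botnan and
Hirsch~\cite{bh} proved limit theorems for the rank invariant of random
bifiltrations. The giant cycles of Bobrowski and Skraba~\cite{bsk} also come
from percolation, but they are large in space, not in dimension.

We borrow several techniques. Subspaces built from images and intersections are
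standard in decomposition theorems~\cite{cb}. Our moment estimate follows the
nearest-neighbor method for near-critical clusters~\cite{nguyen}.
Lemma~\ref{lem:circuit} is in the spirit of the comparison method of Aizenman
and Grimmett~\cite{ag}, with a different proof. We use a counting argument from
greedy lattice animals~\cite{cggk}, and the idea that random labels make a
structure rigid is familiar from shotgun assembly~\cite{mr}.

\section{Vacant sets and near-critical percolation}

A \emph{configuration} is a locally finite set $\eta\subset\R^2\times\R_+$ of
points with function values, which we call \emph{marks}. Let $P_s$ be the set of
points with mark at most $s$, and let $B(x,r)$ denote the closed disk. For a
parameter $p=(r,s)$, the \emph{offset} and the \emph{vacant set} are
\[
  O_p=\bigcup_{x\in P_s}B(x,r),\qquad V_p=\R^2\setminus O_p .
\]
Parameters are ordered coordinatewise, and $p+\eps$ stands for $p+(\eps,\eps)$.
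We write $\Ann(z;r,r')$ for the annulus with center $z$ and radii $r<r'$. A
\emph{circuit} in an annulus is a simple closed curve that separates its two
boundary components. The letters $c,C$ denote positive constants that may change
from line to line.

Unless stated otherwise, $\eta$ is the \emph{standard process}, the Poisson
process of intensity one. By scaling, $V_{r,s}$ has the law of $rV_{1,sr^2}$.
Let $\lambda_c$ be the critical value of $\lambda$ for the existence of an
unbounded component of $O_{1,\lambda}$. We use the Mecke and Margulis--Russo
formulas and the Harris and Poincar\'e inequalities for Poisson
processes~\cite{lp}. Harris' inequality says that \emph{decreasing} events,
those preserved by deleting points, are positively correlated.

The next lemma collects what we need from percolation theory. It is derived from
published results, by standard arguments, in Appendix~\ref{app}.

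\begin{lemma}\label{lem:perc}
For each $\lambda\in[\lambda_c/2,2\lambda_c]$ other than $\lambda_c$ there is an
integer $\xi=\xi(\lambda)$ with the following properties, where the constants do
not depend on $\lambda$.
\begin{enumerate}
\item $c|\lambda-\lambda_c|^{-1/2}\le\xi\le C|\lambda-\lambda_c|^{-C}$.
\item Let $X=V_{1,\lambda}$ if $\lambda>\lambda_c$ and $X=O_{1,\lambda}$
otherwise. A component of $X$ of diameter at least $t$ meets $B(0,1)$ with
probability at most $Ce^{-ct/\xi}$.
\item Let $\lambda>\lambda_c$. A rectangle with aspect ratio at most $\kappa$
and sides at most $\kappa\xi$ is crossed the long way by $V_{1,\lambda}$ with
probability at least $c(\kappa)>0$.
\item Let $\lambda>\lambda_c$, let $\alpha(r,r')$ be the probability that
$V_{1,\lambda}$ crosses $\Ann(0;r,r')$, and put $K=\xi^2\alpha(1,\xi)$. Then
$c\xi\le K\le\xi^2$, and $\alpha(r,r')\le CrK/(\xi r')$ for $1\le r<r'\le\xi$.
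\end{enumerate}
\end{lemma}

We also use the Phragm\'en--Brouwer property: if a closed set separates two
points of a strip or a square, then so does one of its components.

\section{Holes and morphisms of persistence modules}

\subparagraph{Modules.}
A persistence module is a functor from $\R^2$, or from a subposet, to
finite-dimensional vector spaces over a fixed field. It is a direct sum of
indecomposables in an essentially unique way~\cite{bcb}. We put
$M[\eps]_p=M_{p+\eps}$; the structure maps form the \emph{shift morphism}
$M\to M[\eps]$. An \emph{$\eps$-interleaving} consists of morphisms
$M\to M'[\eps]$ and $M'\to M[\eps]$ whose two composites are the shifts by
$2\eps$. The dual module $M^*$ has maps $M^*_{p'}\to M^*_p$ for $p\le p'$.

For a finite configuration $\eta$, let $M(\eta)_{r,s}$ be the first homology of
the \v{C}ech complex of $P_s$ at radius $r$, or of the Rips complex, whose
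simplices are the subsets of $P_s$ of diameter at most $2r$. It is zero if $r$
or $s$ is negative. We treat both cases together.

\subparagraph{Holes.}
In the \v{C}ech case put $U_p=V_p$. In the Rips case let $U_p$ be $V_p$ minus
the convex hulls of all Rips triangles. The sides of these triangles lie in
$O_p$, so $U_p$ is a union of components of $V_p$. A point in a triangle sees
some side at an angle of at least $2\pi/3$. Hence
\begin{equation}\label{eq:sandwich}
  V_{2r/\sqrt3,\,s}\subset U_{r,s}\subset V_{r,s}.
\end{equation}
The set $U_p$ decreases in $p$ and in $\eta$, and whether $y\in U_{r,s}$ depends
only on $P_s\cap B(y,2r)$. A \emph{hole} at $p$ is a bounded component of $U_p$.

\begin{lemma}\label{lem:basis}
Let $\eta$ be finite and in general position, and let $M=M(\eta)$. The winding
numbers around the holes at $p$ form a basis of $M^*_p$. For $p\le p'$, the map
$M^*_{p'}\to M^*_p$ sends a hole to the hole containing it, and to zero if there
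is none.
\end{lemma}

\begin{proof}
The alpha complex $\mathcal A_p$ is a subcomplex of the \v{C}ech complex and a
subset of $O_p$, and both inclusions are homotopy equivalences~\cite{ed,bed}.
\v{C}ech triangles lie in $O_p$, so the winding number around a vacant point is
defined on homology. Alexander duality now gives the \v{C}ech case. It also
shows that each component of $\R^2\setminus\mathcal A_p$ contains exactly one
component of $V_p$.

The two complexes have the same edges. The dual Rips module is therefore the
submodule of the dual \v{C}ech module that annihilates the boundaries of Rips
triangles. By~\cite[Theorem~3.1]{cdeg}, the projection of a planar Rips complex
onto its image $\mathcal S\subset\R^2$ is an isomorphism on fundamental groups,
component by component. So this submodule is spanned by the winding numbers
around points $y\notin\mathcal S$. Since $\mathcal A_p\subset\mathcal S$, each
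of them is zero or equals the winding number around a single bounded component
of $V_p$. Such a winding number annihilates all triangles exactly when the
component lies in $U_p$.
\end{proof}

We identify holes with basis vectors, and write $\langle f,H\rangle$ for the
coefficient of the hole $H$ in the vector $f$.

\subparagraph{Subspaces that morphisms preserve.}
Let $q\le q_0\le\theta_1,\dots,\theta_k$ be parameters. By
Lemma~\ref{lem:basis}, the subspace
\begin{equation}\label{eq:functor}
  \operatorname{im}\Big(\bigcap_{i}\operatorname{im}
  \big(M^*_{\theta_i}\to M^*_{q_0}\big)\longrightarrow M^*_q\Big)
\end{equation}
is spanned by the holes at $q$ that contain a component of $V_{q_0}$ meeting
every $U_{\theta_i}$. Expression~\eqref{eq:functor} uses only structure maps.
Hence these subspaces, and intersections of them, are preserved by morphisms.

\section{Giant summands with high probability}

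Let $\varrho$ be a continuous probability density on $[0,1]^2\times[0,1]$. Draw
independent marked points from $\varrho$, either exactly $n$ or a Poisson number
with mean $n$. Multiply their positions by $\sqrt n$, and let $M_n$ be the
resulting \v{C}ech or Rips module.

\begin{theorem}\label{thm:main}
There are $c,\eps>0$ and $p\in\R^2$, independent of $n$, such that with
probability $1-O(1/n)$ every persistence module that is $\eps$-interleaved with
$M_n$ has an indecomposable summand of dimension at least $cn$ at $p$.
\end{theorem}

For $0<\eps'\le\eps$, this applies to the discretization
$p\mapsto(M_n)_{\eps'\lfloor p/\eps'\rfloor}$ and to the erosion
$\operatorname{im}(M_n[-\eps']\to M_n[\eps'])$.

\begin{theorem}\label{thm:threshold}
Let the sample be Poisson with $\varrho=1$, and fix a window
$W=[r_0,r_1]\times[s_0,s_1]$ in $\R_+\times[0,1]$, where $r_1=\infty$ is
allowed. There is an absolute constant $\sigma>0$ such that the following holds
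with probability $1-O(1/n)$.
\begin{enumerate}
\item If $s_1r_1^2<\lambda_c$ or $s_0r_0^2>\lambda_c$, every indecomposable
summand of $M_n|_W$ has pointwise dimension at most $(\log n)^C$.
\item If $W=[r_0,\infty)\times[s_0,1]$ with $0<s_0\le\sigma$ and
$s_0r_0^2<\lambda_c$, some indecomposable summand of $M_n|_W$ has dimension at
least $c(W)\,n$ at some parameter.
\end{enumerate}
\end{theorem}

Both lower bounds come from a statement about finitely many parameters. Let
$Q_L=[-L/2,L/2]^2$. Call a Poisson process on $Q_L\times[0,T]$
\emph{$\eps$-uniform} if its intensity is $dx\,\mu_x(ds)$, where every $\mu_x$
is within total variation $\eps$ of Lebesgue measure on $[0,T]$.

\begin{theorem}\label{thm:rigid}
There is an absolute constant $T$ with the following property. For every $r_*<1$
there are a finite set $G\subset[r_*,\infty)\times[\lambda_c,T-1]$, an element
$q\in G$, and $c,\eps\in(0,1)$ such that an $\eps$-uniform process $\eta$
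satisfies the following with probability $1-O(L^{-2})$.

Let $M$ be the module of any finite configuration in general position that
agrees with $\eta$ on $Q_L\times[0,T]$. Whenever the shift morphism
$M|_G\to M[\eps]|_G$ is written as a finite sum of morphisms, one of them has
rank at least $cL^2$ at $q$.
\end{theorem}

We prove Theorem~\ref{thm:rigid} in Sections~\ref{sec:words}--\ref{sec:rigid}
and deduce the other two theorems in Section~\ref{sec:deduce}.

\subsection{Letters, words and hubs}\label{sec:words}

Take $\lambda>\lambda_c$ close to $\lambda_c$, so that $\xi=\xi(\lambda)$ is
large. Let $\alpha$ and $K$ be as in Lemma~\ref{lem:perc}, and put
\[
  \Lambda=\log\xi,\qquad q=(1,\lambda),\qquad q_0=(1,2\lambda_c).
\]
Let $m\ge22$ be an integer, to be fixed later, and let $k=4m$. All estimates are
for $\xi$ large in terms of $m$, and the constants $c,C$ do not depend on $m$.
An event is \emph{negligible} if its probability is $O(\xi^{-j})$ for every $j$.
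Define
\[
  \beta=\frac{1}{K\Lambda^m},\quad N=-\log(\Lambda^2\beta),\quad
  g=\Big\lfloor\frac{N}{160\,m\log\Lambda}\Big\rfloor,\quad
  h=m(g+1),\quad J=\lceil\Lambda^{m+20}\rceil .
\]
Then $\Lambda\le N\le3\Lambda$ and $\Lambda/160\le h\log\Lambda\le\Lambda/40$.

\subparagraph{Letters.}
Consider the vectors of $2m$ non-negative integers with sum $g$. There are
$\binom{g+2m-1}{2m-1}\ge J$ of them; fix a set $\mathbf A$ of exactly $J$. Let
$\mathbf b_1,\dots,\mathbf b_h$ be those vectors that are supported on one of
the $m$ pairs $\{2i-1,2i\}$. The $j$th \emph{alphabet} $\mathcal X_j\subset\R^k$
consists of the \emph{letters}
\[
  x=\frac{N}{2k}(1,\dots,1)+\frac{N}{4g}(\mathbf a,\mathbf b_j),
  \qquad \mathbf a\in\mathbf A .
\]
The coordinates of a letter lie in $[N/2k,N]$ and have sum $N$.

If $i\ge1$ distinct vectors $\mathbf b_j$ are supported on one pair, their
coordinatewise maximum has sum at least $g+i-1$. Adding over the pairs, we see
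that the maximum of $j$ letters from different alphabets has sum at least
\begin{equation}\label{eq:join}
  N+(j-1)\frac{N}{4g}\ \ge\ N+40\,m(j-1)\log\Lambda .
\end{equation}
The same bound with $j=2$ holds for any two distinct letters.

\subparagraph{Parameters of a letter.}
Let $f(\mu)$ be the probability that $U_{1,\mu}$ meets the open unit disk. This
function is continuous, and~\eqref{eq:sandwich} gives
$e^{-4\pi\mu/3}\le f(\mu)\le Ce^{-\pi\mu/4}$. For the upper bound, note that one
of finitely many fixed disks of radius $1/2$ must be empty. So for large $y$ we
can fix $\mu(y)\in[3y/4\pi,2y]$ with $f(\mu(y))=e^{-y}$. Put
\[
  t_0=0,\qquad t_i-t_{i-1}=(300k)^i\lambda_c,\qquad
  \rho_i(x)=\sqrt{\mu(x_i)/(t_i-t_{i-1})}\qquad(1\le i\le k).
\]
For fixed $m$ these radii are of order $\sqrt\Lambda$, and
$\rho_{i+1}(x)\le\rho_i(x)/4$. Let $\theta_i(x)=(\rho_i(x),t_i)$ for $i<k$, and
let $\theta_k(x)=(\rho_k(x),t_k+\tau(x))$, with $\tau(x)\ge0$ chosen below.

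A component of $V_q$ \emph{carries} the letter $x$ if it contains a component of
$V_{q_0}$ that meets every $U_{\theta_i(x)}$. A \emph{word} is an element of
$\mathcal X_1\times\dots\times\mathcal X_h$. A component \emph{spells} a word if
it carries all its letters, and a \emph{hub} is a component of $V_q$ that spells
some word. Every hub contains a unit disk, and a bounded hub is a hole.
By~\eqref{eq:functor}, morphisms preserve the span of the holes that spell a
given word.

For $z\in\Z^2$, let $E_x(z)$ be the event that some connected subset of
$V_{q_0}\cap B(z,\Lambda^2)$ meets $B(z,1)$ and every $U_{\theta_i(x)}$. It is
decreasing and depends only on the points in $B(z,2\Lambda^2)$.

\begin{lemma}\label{lem:letters}
The numbers $\tau(x)$ can be chosen, bounded in terms of $m$ alone, so that
$\Prob(E_x(z))=\beta$ for every letter $x$. Moreover:
\begin{enumerate}
\item Take $j$ letters from different alphabets, or $j=2$ distinct letters, with
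base points $z$ in a disk of radius $\Lambda^3$. Their events $E_x(z)$ all occur
with probability at most $\beta\Lambda^{-10m(j-1)}$.
\item Let $E'_x(z,z')$ be the event that, for every $i$, the set
$V_{\theta_i(x)}$ has a point in $B(z,\Lambda^2)$ and a point in
$B(z',\Lambda^2)$ at distance at least $2\rho_i(x)-2$ from each other. Then
$\Prob(E'_x(z,z'))\le\beta\Lambda^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho_i=\rho_i(x)$ and first let $\tau(x)=0$. Starting from $y_0=0$, try
to choose successively rational points $y_i\in U_{\rho_i,t_i}$ with
$|y_i-y_{i-1}|<\rho_i$. Step $i$ depends on the points within
$3\rho_i\le\rho_{i-1}$ of $y_{i-1}$, and $P_{t_{i-1}}$ has no point there. By
scaling, the step succeeds with conditional probability $e^{-x_i}$. If all steps
succeed, the disk $B(y_1,\rho_1-1)\subset V_{q_0}$ contains $y_1,\dots,y_k$.
Then $E_x(z)$ holds for one of at most $\Lambda^2$ lattice points $z$. Thus
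$\Prob(E_x(z))\ge\Lambda^{-2}e^{-N}=\beta$.

This probability is continuous in $\tau(x)$ and is at most
$\Lambda^6f(\rho_k^2\tau(x))$. Since $\beta\ge e^{-4\Lambda}$, it equals $\beta$
for some $\tau(x)$ bounded in terms of $m$.

For (i), let $j\ge2$. For each $i$, use the letter $x$ with the largest $i$th
coordinate, and keep only the points with marks in $(t_{i-1},t_i]$. The set $U$
of these points at radius $\rho_i(x)$ must meet one of at most $\Lambda^6$ fixed
open disks of that radius. This has probability at most $\Lambda^6e^{-x_i}$,
independently in $i$. By~\eqref{eq:join}, the product is at most
$\beta\Lambda^{24m+2-40m(j-1)}$.

For (ii), round both points to $\Z^2$. This gives two disjoint disks of radius
$\rho_i-2$ without marks in $(t_{i-1},t_i]$. Since $2\pi\mu(y)\ge1.5y$, the
probability is at most
\[
  \prod_iC\Lambda^8\exp\big(-2\pi(\rho_i-2)^2(t_i-t_{i-1})\big)
  \le e^{-1.4N}\le\beta\Lambda^{-m}.\qedhere
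\]
\end{proof}

The main estimate says that words do not repeat within any prescribed polynomial
distance.

\begin{lemma}\label{lem:unique}
Let $A',A''\ge2$. If $m$ is large in terms of $A'$ and $A''$, then the
probability that two distinct hubs meeting $B(0,\xi^{A'})$ spell a common word
is at most $\xi^{-A''}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:perc}(ii), we may discard a negligible event and assume that
the components of $V_{q_0}$ and $V_q$ meeting $B(0,2\xi^{A'})$ have diameter at
most $\Lambda^2/2$ and $\xi\Lambda^2$, respectively. Suppose that two hubs spell
the same word. For each of its letters $x$ and each of the two hubs, choose a
base point $z$ such that a subset of that hub witnesses $E_x(z)$. The $2h$ base
points lie in two lattice squares of side $\lceil3\xi\Lambda^2\rceil$.

Divide the base points into \emph{groups} according to the components of the
union of the disks $B(z,2\Lambda^2)$. Each such component has diameter at most
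$8h\Lambda^2\le\Lambda^3$. To a group $\Gamma$ we attach an event that has
occurred, depends only on the points in its disks, and has probability at most
$\beta\Lambda^{-m(|\Gamma|-1)}$. There are three cases.
\begin{itemize}
\item If $|\Gamma|=1$, take $E_x(z)$.
\item If $\Gamma$ involves $j\ge2$ alphabets, use Lemma~\ref{lem:letters}(i) and
$|\Gamma|-1\le2j-1\le3(j-1)$.
\item Otherwise $\Gamma$ consists of one letter $x$, carried by both hubs. For
$y\in V_{\theta_i(x)}$, the disk $B(y,\rho_i(x)-1)$ lies in $V_q$. Two such
disks in different hubs are disjoint, so the event of
Lemma~\ref{lem:letters}(ii) has occurred.
\end{itemize}

Choose a representative $z_\Gamma$ in each group. Let $d_\Gamma$ be the minimum
of $\xi$ and the distance from $z_\Gamma$ to the nearest other representative.
At most two groups contain all $h$ base points of a hub. Every other group is
joined by a hub to another group. So $V_q$ crosses
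$\Ann(z_\Gamma;2\Lambda^3,d_\Gamma/3)$ if $d_\Gamma>6\Lambda^3$. By
Lemma~\ref{lem:perc}(iv), this has probability at most
$C\Lambda^3K/(\xi d_\Gamma)$. For large $C$, this quantity is at least $1$ when
$d_\Gamma\le6\Lambda^3$, and it is always at least $1/\xi$.

The crossings and the events of the groups depend on disjoint regions. Hence,
for a fixed word and fixed base points, they all occur with probability at most
\begin{equation}\label{eq:product}
  \xi^2\prod_\Gamma\beta\Lambda^{-m(|\Gamma|-1)}\frac{C\Lambda^3K}{\xi d_\Gamma}
  =\xi^2\Lambda^{-2mh}\prod_\Gamma\frac{C\Lambda^3}{\xi d_\Gamma}.
\end{equation}

We now sum $\prod_\Gamma d_\Gamma^{-1}$ over the positions of the
representatives. If $d_\Gamma<\xi$, draw an arrow from $\Gamma$ to its nearest
neighbor, breaking ties by a fixed order on unordered pairs. There are at most
$2h\le\Lambda$ possibilities for each group, and all cycles have length two. For
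a fixed system of arrows, sum over the positions starting from the leaves.
\begin{itemize}
\item A group without an arrow contributes $C\xi^2\Lambda^4/\xi$.
\item A group with an arrow that is not on a cycle contributes
$\sum_{0<|z|<\xi}|z|^{-1}\le C\xi$.
\item A cycle contributes
$C\xi^2\Lambda^4\sum_{0<|z|<\xi}|z|^{-2}\le C\xi^2\Lambda^5$.
\end{itemize}
The sum is thus at most $C\Lambda^5\xi$ per group, which cancels the factors
$\xi$ in the denominators of~\eqref{eq:product}.

The division into groups, the choice of representatives, and the relative
positions of the other base points allow at most $\Lambda^{Ch}$ possibilities.
There are $J^h$ words and at most $\xi^{5A'}$ pairs of squares. The total is at
most
\[
  \xi^{5A'+2}\Lambda^{(C-m)h}\le\xi^{5A'+2-(m-C)/160}.\qedhere
\]
\end{proof}

\subsection{Long vacant paths lead to hubs}

Each word is very rare, but hubs are not. Let $\mathcal H(z)$ be the following
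decreasing event, which depends only on the points in $B(z,7\xi)$. The set $V_q$
contains a circuit in $\Ann(z;\xi/3,2\xi/3)$ and a circuit in
$\Ann(z;5\xi,6\xi)$, joined inside $B(z,6\xi)$. Moreover, for each $j$, the
inner circuit is joined in $V_q\cap B(z,2\xi)$ to a connected subset of
$V_{q_0}\cap B(z,2\xi)$ that meets every $U_{\theta_i(x)}$, for some
$x\in\mathcal X_j$. This last condition involves only points in $B(z,3\xi)$, and
it places the inner circuit in a hub.

\begin{lemma}\label{lem:exist}
$\Prob(\mathcal H(0))\ge\xi^{-1/4}$.
\end{lemma}

\begin{proof}
Fix $j$, put $F(z)=\bigcup_{x\in\mathcal X_j}E_x(z)$, and let $\omega$ be its
probability. By Lemma~\ref{lem:letters}(i),
$\omega\ge J\beta-J^2\beta\Lambda^{-10m}\ge J\beta/2$, so
$\omega K\ge\Lambda^{20}/2$.

Let $X$ count the points $z\in\lceil20\Lambda^2\rceil\Z^2\cap B(0,\xi/4)$ such
that $F(z)$ holds, $B(z,1)\subset V_q$, and $V_q$ crosses $\Ann(z;1,\xi)$. By
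Harris' inequality, $\E X\ge c\,\omega K\Lambda^{-4}\ge1$. Two points at
distance $d$ are both counted with probability at most
\[
  \big(\omega\,\alpha(3\Lambda^2,d/3)\big)^2
  \le\big(C\omega\Lambda^2K/(\xi d)\big)^2 .
\]
Summing gives $\E X^2\le\E X+C(\omega K)^2\Lambda^{-3}$. Hence
$\Prob(X\ge1)\ge(\E X)^2/\E X^2\ge\Lambda^{-6}$.

Each counted crossing meets every circuit in $\Ann(0;\xi/3,2\xi/3)$. The two
circuits and their connection exist with probability at least $c$, by
Lemma~\ref{lem:perc}(iii). Harris' inequality gives
$\Prob(\mathcal H(0))\ge c\Lambda^{-6h}\ge c\,\xi^{-6/40}$.
\end{proof}

From now on we use the notation
\begin{gather*}
  D=\xi^2,\qquad a=\xi^{-8},\qquad s_1=(1+a)\lambda_c,\qquad
  s_2=(1+4a)\lambda_c,\\
  p_1=(1,s_1),\qquad p_2=(1-a,s_2),\qquad p_0=(1,s_2).
\end{gather*}
By Lemma~\ref{lem:perc}(i) we have $\lambda-\lambda_c\ge c\xi^{-2}$, so
$p_1,p_2\le p_0\le q$.

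\begin{lemma}\label{lem:attach}
Fix $A'$. Outside a negligible event, every component of $V_{p_0}$ that contains
a path of diameter at least $D-1$ in $B(0,\xi^{A'})$ contains a hub.
\end{lemma}

\begin{proof}
Such a component contains a simple arc $\gamma$ that crosses one of polynomially
many axis-parallel strips of width $\lfloor D/2\rfloor$, and that meets the
sides only at its ends. Fix one such strip $S$, say vertical. Call the
components of $O_{p_0}\cap S$ \emph{clusters}, and call a cluster
\emph{crossing} if it meets both sides. Almost surely all clusters are compact,
because there are vacant crossings arbitrarily far up and down.

Since $s_2\ge\lambda_c$, the offset crosses a square with probability at least
$c$. So, outside a negligible event, every segment of length $D\Lambda^2$ on the
left side of $S$, within the polynomial range that concerns us, meets a crossing
cluster. Walk down the left side from the end of $\gamma$, and let $\mathcal C$
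be the first crossing cluster that is met.

An \emph{approach} to $\mathcal C$ is a path in $S$ that ends on $\mathcal C$,
lies otherwise in $V_{p_0}$, and starts in the component of
$S\setminus\mathcal C$ that is unbounded above. We claim that every approach
starts in the component of $V_{p_0}$ that contains $\gamma$. If not, a single
cluster $\mathcal C'$ separates its start from $\gamma$ in $S$. This cluster is
not $\mathcal C$, which lies below $\gamma$. So $\mathcal C'$ avoids both the
approach and $\mathcal C$. If $\mathcal C'$ is crossing, it also avoids the
segment along which we walked. If it is not crossing, it avoids a whole side of
$S$. In both cases $\mathcal C$ is joined to $\gamma$ outside $\mathcal C'$,
which proves the claim.

By the Mecke formula, it now suffices to consider the cluster $\mathcal C$ of an
added point, and to show that if it is crossing, then outside a negligible event
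some approach to it starts in a hub. Condition on the marked points that form
$\mathcal C$. The remaining points form a Poisson process on the complement of
\[
  \{(x,s): s\le s_2,\ B(x,1)\cap\mathcal C\ne\emptyset\}.
\]
They are therefore a subset of a standard process $\tilde\eta$ that is
independent of $\mathcal C$.

Choose at least $c\xi$ vertical lines in $S$, at distance at least $20\xi$ from
each other and from the sides. Along each line, lower a disk of radius $4\xi$
from above until it touches $\mathcal C$, and let $z$ be its center. The events
$\mathcal H(z)$ for $\tilde\eta$ are conditionally independent. By
Lemma~\ref{lem:exist}, they all fail with probability at most
$\exp(-c\xi^{3/4})$.

Suppose that $\mathcal H(z)$ holds for $\tilde\eta$. No point that forms
$\mathcal C$ lies in $B(z,3\xi)$, so the inner circuit lies in a hub of the
actual configuration. The cluster $\mathcal C$ touches $B(z,4\xi)$ and reaches
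the sides of $S$, so it meets the outer circuit. Go from the inner circuit to
the outer one and then along it, inside the vacant set of $\tilde\eta$, and stop
on first hitting $\mathcal C$. This path is the required approach.
\end{proof}

\subsection{Two parameters that percolate together}

By Lemma~\ref{lem:perc}(i), there is an absolute integer $A\ge4$ such that
$\ell=\xi^A$ satisfies $\xi((1\pm a/3)\lambda_c)\le\ell^{1/2}$. Both $p_1$ and
$p_2$ satisfy $sr^2\ge(1+a/3)\lambda_c$. So, outside a negligible event, the
components of $V_{p_1}$ and $V_{p_2}$ in a polynomial range have diameter at
most $\ell/10$. We show that one can nevertheless travel far by alternating
between the two sets.

Let $d(y)$ be the distance from $y$ to the set $Z=P_{s_2}\setminus P_{s_1}$. Put
a closed disk around each $x\in P_{s_1}$, of radius $1$ if $d(x)\le4D$ and of
radius $1-a$ otherwise. Let $Y$ be the complement of these disks. For $y\in Y$,
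\begin{equation}\label{eq:Y}
  d(y)<4D-1\ \Rightarrow\ y\in V_{p_1},\qquad
  d(y)>1\ \Rightarrow\ y\in V_{p_2},
\end{equation}
and $y\in V_{p_0}$ if both inequalities hold.

\begin{lemma}\label{lem:circuit}
Outside a negligible event, $Y$ contains a circuit in $\Ann(0;0.6\ell,0.9\ell)$.
\end{lemma}

\begin{proof}
We contract the plane near $Z$, which trades the larger radii for a higher
intensity. Fix an integer $j\ge1$; in this proof constants may depend on $j$.
Since $\int dt/t$ diverges, there is a smooth non-increasing function
$\chi\colon\R_+\to[0,1]$ that equals $1$ on $[0,6]$, vanishes beyond some $b$,
and satisfies $t|\chi'(t)|\le1/(8j)$.

Tile the plane by squares of side $D$. For each center $z\in B(0,2\ell)$, let
$\zeta_z\in\{0,1\}$ indicate whether its square meets $Z$. These variables are
independent, with mean at most $CaD^2=C\xi^{-4}$. Define
\[
  \Psi(x)=x-2a\sum_z\zeta_z\,\chi\big(|x-z|/D\big)\,(x-z).
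\]
The derivative of $x\mapsto\chi(|x|/D)\,x$ is symmetric with eigenvalues in
$[-1/(8j),1]$, and it is the identity for $|x|\le6D$. Hence $\Psi$ is a
diffeomorphism with $\|\Psi'-I\|\le Ca$ and $|\Psi(x)-x|\le1$.

Except with probability $C\ell^2\xi^{-4j}$, no point lies in the support of more
than $j$ non-zero terms. Then $\|\Psi'\|\le1+a/4$ everywhere, and
$\|\Psi'\|\le1-7a/4$ at the points $y\in B(0,\ell)$ with $d(y)\le5D$. So if two
of the disks defining $Y$ lie in $B(0,\ell)$ and intersect, their centers are
mapped to points at distance at most $2(1-3a/4)$.

Given $Z$, the set $\Psi(P_{s_1})$ is a Poisson process with intensity at most
$s_1+Ca\sum_z\zeta_z\mathbf 1_{\Delta_z}$, where $\Delta_z=B(z,2bD)$. The disks
$\Delta_z$ have bounded overlap. From the part of intensity $s_1$ we can
therefore split off an independent process of intensity $c$ on each $\Delta_z$.
Together with the additional points on $\Delta_z$, it consists of
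$n_1+\zeta_zn_2$ independent uniform points. Here $n_1$ and $n_2$ are
independent Poisson variables, with means $\mu=\Theta(D^2)$ and $O(aD^2)$.

For $i\le2\mu$ we have $\Prob(n_1=i-1)\le2\Prob(n_1=i)$. It follows that, for
such $i$,
\[
  \Prob\big(n_1+\zeta_z\min(n_2,j)\ge i\big)
  \le\Prob(n_1\ge i)+C(aD^2)^2\,\Prob(n_1=i-1)\le\Prob(n_1+n_3\ge i),
\]
where $n_3$ is an independent Poisson variable of mean $O((aD^2)^2)$. The events
$n_2>j$ and $n_1+j>2\mu$ have probability $O(\xi^{-4j})$. So, except with
probability $C\ell^2\xi^{-4j}$, we can couple $\Psi(P_{s_1})$ to be a subset of
a Poisson process of intensity $s_1+O(a^2D^2)=s_1+o(a)$.

If $Y$ has no circuit in the annulus, a chain of disks crosses it. The larger
process then has, at radius $1-3a/4$, an offset component of diameter at least
$\ell/4$ that meets $B(0,\ell)$. This is negligible by
Lemma~\ref{lem:perc}(ii), since $(1-3a/4)^2(s_1+o(a))\le(1-a/3)\lambda_c$. As
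$j$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Morphisms along the network}\label{sec:rigid}

Put $R=3\ell^3$ and $\delta=R^{-10^4}$. By Lemma~\ref{lem:unique} we can fix
$m$, an absolute constant, so that two distinct hubs meeting $B(0,\ell^5)$ spell
a common word with probability at most $\delta^4$. Let $G$ consist of
$p_1,p_2,q,q_0$ and all $\theta_i(x)$. By Lemma~\ref{lem:letters}, there is an
absolute constant $T$ with $G\subset[1-a,\infty)\times[\lambda_c,T-1]$. We take
$\xi$ so large that $1-a\ge r_*$. A \emph{shifted hub} is defined like a hub,
with $p+\eps$ in place of each $p\in G$.

\subparagraph{Sites.}
We call the elements $v\in\Z^2$ \emph{sites}; the site $v$ stands for the
location $\ell v$. A \emph{switch} is a point $y\in Y$ with $2D<d(y)<3D$. A
\emph{candidate} for $v$ is a pair $(y,w)$ of a rational point and a word such
that
\begin{itemize}
\item $y$ lies in a hub that spells $w$, and
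\item the component of $V_{p_0}$ containing $y$ has diameter at most $\ell/10$
and contains a switch on a circuit of $Y$ in $\Ann(\ell v;0.6\ell,0.9\ell)$.
\end{itemize}
Let $(y_v,w_v)$ be the first candidate in a fixed enumeration of the pairs
$(y-\ell v,w)$. If there is none, take $y_v=\ell v$ and a fixed word. Then
$y_v\in B(\ell v,\ell)$, and $(y_v,w_v)$ depends only on the points in
$B(\ell v,2\ell)$. In particular, the words of sites that are congruent modulo
$5$ are independent. Let $\nu$ be the law of $w_v$ under the standard process.

The site $v$ is \emph{linked} if, for each of its four neighbors $v'$, there is
a sequence of at most $10\ell^2$ shifted hubs as follows. The first one, $H_v$,
contains $y_v$ and spells $w_v$. The last one, $H_{v'}$, contains $y_{v'}$ and
spells $w_{v'}$. Consecutive ones lie in a common component of $V_{p_1+\eps}$ or
of $V_{p_2+\eps}$. All these hubs and components lie in $B(\ell v,3\ell)$.

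The site $v$ is \emph{clean} if the following three conditions hold.
\begin{enumerate}[label=(\alph*)]
\item All components of $V_{p_1}$ and $V_{p_2}$ meeting $B(\ell v,\ell^4)$ have
diameter at most $\ell/10$.
\item No two distinct hubs meeting this disk spell a common word.
\item The set $\Sigma_v$ of words spelled by these hubs has
$\nu(\Sigma_v)\le\delta$.
\end{enumerate}
If $v$ is not clean, we redefine $\Sigma_v=\emptyset$. A site is \emph{bad} if
it is not both linked and clean. Sites at pairwise distance more than $R$ are
bad independently.

\begin{lemma}\label{lem:sites}
If $\xi$ is large, and $\eps$ is then small, the following holds for every
$\eps$-uniform process and every site with $B(\ell v,2\ell^5)\subset Q_L$. The
site $v$ is bad with probability at most $\delta$. Two distinct hubs contained
in $B(\ell v,\ell^5)$ spell a common word with probability at most $\delta$. The
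law of $w_v$ is within total variation $\delta$ of $\nu$.
\end{lemma}

\begin{proof}
Consider first the standard process and $\eps=0$. Outside a negligible event,
condition (a) holds, Lemma~\ref{lem:attach} applies in $B(\ell v,3\ell)$, and
Lemma~\ref{lem:circuit} gives circuits around $v$ and its neighbors. Every such
circuit contains a switch, since otherwise~\eqref{eq:Y} would place it in a
single component of $V_{p_1}$ or $V_{p_2}$. From a switch, the circuit stays in
$V_{p_0}$ up to distance $D-1$. So the component of $V_{p_0}$ containing the
switch contains a hub. Thus $v$ and its neighbors have candidates.

Form a graph on the components of $V_{p_1}$ and $V_{p_2}$ inside
$B(\ell v,3\ell)$, joining two if they contain a common hub. Assign to a point
$y$ on one of the circuits its component in $V_{p_1}$ if $d(y)<3D$, and its
component in $V_{p_2}$ if $d(y)>2D$. When both rules apply, the two results are
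adjacent. So the connected component of the graph assigned to $y$ is well
defined and locally constant. Circuits around neighboring sites intersect, and
therefore the required sequences of hubs exist. As $B(\ell v,3\ell)$ contains at
most $9\ell^2$ hubs, $v$ is linked.

Condition (b) fails with probability at most $\delta^4$. For (c), let $\Sigma'$
be the set of words in question if (a) holds, and let it be empty otherwise. For
a site $v'$ at distance $2R$ from $v$, independence gives
$\E\,\nu(\Sigma')=\Prob(w_{v'}\in\Sigma')$. If $v'$ has a candidate, this event
yields two distinct hubs in $B(\ell v,\ell^5)$ with a common word. So
$\E\,\nu(\Sigma')\le\delta^3$, and Markov's inequality gives
$\Prob(\nu(\Sigma')>\delta)\le\delta^2$.

Now fix $\xi$. A sequence of hubs as above is witnessed by finitely many compact
paths in the open sets $V_p$ and finitely many points in the sets $U_p$, for
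$p\in G$. By local finiteness, the same witnesses work at $p+\eps$ for all small
$\eps$. So $v$ is bad with probability at most $\delta/2$ when $\eps$ is small.
Finally, an $\eps$-uniform process can be coupled to agree with the standard
process on $B(\ell v,2\ell^5)\times[0,T]$, except with probability
$C\ell^{10}\eps$.
\end{proof}

Fix such $\xi$ and $\eps$, and let $L$ be large. We use only the box $\mathbb B$
of sites with $\ell v\in Q_{L/2}$. Let $M$ be as in Theorem~\ref{thm:rigid}, and
let $\phi$ be the dual of a morphism $M|_G\to M[\eps]|_G$. Its component at $q$
maps holes at $q+\eps$ to combinations of holes at $q$. By~\eqref{eq:functor},
if a bounded shifted hub $H$ spells $w$, then every hole that occurs in
$\phi H$ spells $w$. We write $\bar H$ for the component of $V_q$ containing
$H$; it spells $w$ too.

\begin{lemma}\label{lem:step}
Let $v$ be linked, let $v'$ be a neighbor of $v$, and let $u$ be clean. Let $H'$
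be a hole at $q$ that meets $B(\ell u,\ell)$ and has
$\langle\phi H_v,H'\rangle\ne0$. Then $w_{v'}\in\Sigma_u$, and there is a hole
$H''$ with
\[
  \langle\phi H_{v'},H''\rangle=\langle\phi H_v,H'\rangle
\]
that meets $B(\ell u',\ell)$ for some site with $|u'-u|\le R$. If
$H'=\bar H_v$, we can take $H''=\bar H_{v'}$.
\end{lemma}

\begin{proof}
Follow the sequence from $H_v$ to $H_{v'}$. Let $H_1,H_2$ be consecutive members
in a component $X$ of $V_{p_i+\eps}$, and suppose that
$\langle\phi H_1,H_1'\rangle\ne0$. Let $X'$ be the component of $V_{p_i}$
containing $H_1'$. It has diameter at most $\ell/10$. There are at most
$10\ell^2$ steps, so everything takes place in $B(\ell u,2\ell^3)$, where (a)
and (b) apply.

By naturality, $\langle\phi X,X'\rangle$ is the sum of the coefficients in
$\phi H_1$ of the holes inside $X'$. It is also the corresponding sum for
$\phi H_2$. By (b), each sum has at most one non-zero term. Hence
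$\langle\phi H_2,H_2'\rangle=\langle\phi H_1,H_1'\rangle$, where $H_2'$ is the
unique hub in $X'$ that spells a given word of $H_2$. If $H_1'=\bar H_1$, then
$X\subset X'$, and so $H_2'=\bar H_2$. Induction along the sequence proves the
lemma.
\end{proof}

Diagonal entries thus propagate along the network. It remains to exclude entries
between distant holes. Such an entry propagates too, until it runs into a bad
site, and this forces many coincidences between words.

\subparagraph{Sound sites.}
A \emph{pattern} at $v$ is a subtree $\mathcal T$ of the square lattice, rooted
at $v$, with a map $u\colon\mathcal T\to\Z^2$ that changes by at most $R$ along
each edge. We write $v'_-$ for the predecessor of a vertex $v'$. For a given
$u(v)$ there are at most $R^{3j}$ patterns with $j$ vertices.

A set of words is \emph{light} if it is a union of at most $R^5$ product sets
and has $\nu$-measure at most $9R^2\delta$. There are at most
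$2^{hJR^5}\le e^{R^6}$ light sets. The words of a hub form a product set, and at
most $2\ell^8$ hubs contribute to each $\Sigma_u$. So, for every site $b$, the
union $\Sigma^+_b$ of the sets $\Sigma_u$ with $|u-b|\le R$ is light.

A site $v$ is \emph{sound} if none of the following events occurs, for any
$j\ge1$. We inspect only sites of $\mathbb B$.
\begin{enumerate}[label=(U\arabic*),start=0]
\item Two distinct hubs contained in $B(\ell v,\ell^5)$ spell a common word.
\item A polygonal path from $v$ of length at most $18R^9j$ visits $j$ bad sites
at pairwise distance more than $R$.
\item There is a pattern at $v$ with $j$ vertices, and an assignment of light
sets to at most $j/R^6$ points of $u(\mathcal T)$, such that for at least $j/20$
vertices $v'$ the word $w_{v'}$ lies in the set assigned to $u(v')$.
\item There is a pattern at $v$ with $j\ge2$ vertices and
$10Rj\le|u(v)-v|<10R(j+1)$, such that $w_{v'}\in\Sigma_{u(v'_-)}$ for all
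vertices $v'\ne v$.
\end{enumerate}
The \emph{core} is the set of $v\in3\Z^2$ with $\ell v\in Q_{L/10}$.

\begin{lemma}\label{lem:sound}
With probability $1-O(L^{-2})$, at least half of the core is sound.
\end{lemma}

\begin{proof}
In (U1), the increments between the $j$ sites form an integer vector with $2j$
coordinates whose absolute values sum to at most $CR^9j$. There are at most
$(CR^{18})^j$ such vectors, so the probability is at most $(CR^{18}\delta)^j$.

In (U2) we may translate $u$ so that $u(v)=0$. The pattern, the points, their
sets and the vertices can be chosen in at most $R^{3j}4^je^j$ ways. At least
$j/500$ of the chosen vertices have independent words. The probability is
therefore at most $(4eR^3)^j(10R^2\delta)^{j/500}$.

In (U3) there are at most $CR^2j\cdot R^{3j}$ patterns. The sets
$\Sigma_{u(v'_-)}$ are independent of the words on $\mathcal T$, and each has
$\nu$-measure at most $\delta$. Conditioning on these sets bounds the
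probability for one pattern by $(2\delta)^{j/50}$.

All three bounds are at most $R^{-j}$. So a site is sound with probability at
least $3/4$. The events with index $j$ depend only on the points within $O(j)$
of $\ell v$, where the constant depends on the fixed number $R$. Hence the
covariance between the soundness of two sites decays exponentially in their
distance. The number of sound sites in the core has variance $O(L^2)$, and
Chebyshev's inequality finishes the proof.
\end{proof}

We use (U1) through the following consequence for a sound site $v$:
\begin{equation}\label{eq:animal}
  \parbox{0.8\textwidth}{a set of $i$ sites of $\mathbb B$ that contains $v$ and
  is connected by steps of length at most $R$ has at most $i/R^6$ bad sites.}
\end{equation}
Indeed, otherwise a greedy choice gives $j=\lceil i/(9R^8)\rceil$ bad sites at
pairwise distance more than $R$, and a tour of a spanning tree has length at
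most $2Ri\le18R^9j$. In particular, a sound site is not bad.

\begin{lemma}\label{lem:scalar}
The matrix $\big(\langle\phi H_{v},\bar H_{v'}\rangle\big)$, indexed by the
sound sites of the core, is a multiple of the identity.
\end{lemma}

\begin{proof}
Let $v_0\ne v_1$ be sound sites of the core. Sites are \emph{$*$-adjacent} if
their distance in the maximum norm is one.

\emph{Diagonal entries.} Suppose that $v_0$ and $v_1$ are not joined in
$\mathbb B$ by a lattice path without bad sites. Then a $*$-connected set of bad
sites separates them in $\mathbb B$. If this set has $i$ elements, it fits in a
square of side $i$, so it comes within distance $10i$ of $v_0$ or $v_1$. Joining
it to that site contradicts~\eqref{eq:animal}. So such a path exists. Applying
Lemma~\ref{lem:step} along it shows that if one of the two diagonal entries is
non-zero, the other is equal to it.

\emph{Off-diagonal entries.} Suppose that
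$\langle\phi H_{v_0},\bar H_{v_1}\rangle\ne0$. The hubs $\bar H_{v_0}$ and
$\bar H_{v_1}$ have diameter at most $\ell/10$, so they are distinct. Both spell
$w_{v_0}$. Since (U0) does not occur, $|v_0-v_1|\ge20R$.

We grow a pattern at $v_0$, starting with $u(v_0)=v_1$. Each vertex $v$ comes
with a hole that occurs in $\phi H_v$ and meets $B(\ell u(v),\ell)$. Call $v$
\emph{open} if $v$ is linked and $u(v)$ is clean, and \emph{blocked} otherwise.
The root is open. By Lemma~\ref{lem:step}, a new neighbor $v'$ of an open vertex
$v$ can be attached to it, and then $w_{v'}\in\Sigma_{u(v)}$. We attach such
vertices one at a time, but only if they lie on the horizontal ray to the right
of $v_0$ or are $*$-adjacent to a blocked vertex. Since (U3) does not occur, the
process stops before it has $\lfloor|v_0-v_1|/(10R)\rfloor$ vertices. In
particular it stays in $\mathbb B$. Let $j$ be the final number of vertices, and
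let $\mathcal B$ be the set of blocked ones.

We claim that $v_0$ lies in a finite component of $\Z^2\setminus\mathcal B$. We
use a lemma of Kesten (see~\cite{timar}): for a finite $*$-connected set
$\mathcal B'$, the sites that are $*$-adjacent to it and lie in the infinite
component of its complement form a connected subset of the square lattice. If
the claim fails, walk along the ray. On meeting a $*$-component $\mathcal B'$ of
$\mathcal B$, use Kesten's lemma to walk around it to the site after its last
point on the ray. This walk avoids $\mathcal B$, goes to infinity, and uses only
sites that we are allowed to attach. All its sites would then be open vertices,
a contradiction.

Every column that meets the finite component contains a blocked vertex. So the
pattern has at most $|\mathcal B|+1$ vertices on the ray, and it has at most
$8|\mathcal B|$ others. Hence $|\mathcal B|\ge j/10$. By~\eqref{eq:animal} at
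$v_0$, at most $j/R^6$ vertices are not linked. Thus $u(v)$ is not clean for at
least $j/20$ vertices $v$, and each of them has
$w_v\in\Sigma_{u(v_-)}\subset\Sigma^+_{u(v)}$. By~\eqref{eq:animal} at $v_1$,
the set $u(\mathcal T)$ has at most $j/R^6$ sites $b$ that are not clean.
Assigning $\Sigma^+_b$ to each of them shows that (U2) occurs at $v_0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Work on the event of Lemma~\ref{lem:sound}. The dual of the shift morphism sends
$H_v$ to $\bar H_v$, so its matrix in Lemma~\ref{lem:scalar} is the identity. If
the shift is a sum of morphisms, the matrix of one of them is a non-zero
multiple of the identity. The rank of that morphism at $q$ is at least the
number of sound sites in the core, which is at least $cL^2$.
\end{proof}

\subsection{Approximations and the threshold}\label{sec:deduce}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
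Apply Theorem~\ref{thm:rigid} with $r_*=1/2$, and first let the sample be
Poisson. Choose an interior point $x_0$ with
$\kappa=\int\varrho(x_0,s)\,ds>0$. Move $\sqrt n\,x_0$ to the origin, multiply
lengths by $\sqrt{\kappa/T}$, and replace each mark $s$ by
\[
  F(s)=\frac{T}{\kappa}\int_0^s\varrho(x_0,t)\,dt .
\]
Take a small fixed square around $x_0$, of $\varrho$-mass at most $1/2$. By
uniform continuity, the sample over it becomes an $\eps$-uniform process on
$Q_L\times[0,T]$ with $L=\Theta(\sqrt n)$.

The module $M$ of the transformed sample satisfies $M_p=(M_n)_{\iota(p)}$, where
\[
  \iota(r,t)=\big(r\sqrt{T/\kappa},\ \max\{s:F(s)\le t\}\big).
\]
Since $F$ is Lipschitz, there is $\eps'>0$ with
$\iota(p+\eps)\ge\iota(p)+2\eps'$ for all $p\in G$. Let $M'$ be
$\eps'$-interleaved with $M_n$. Then the shift $M|_G\to M[\eps]|_G$ factors
through the module $p\mapsto M'_{\iota(p)+\eps'}$. Only finitely many
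indecomposable summands of $M'$ are non-zero at these parameters, and the
projections onto them write the shift as a finite sum. One term has rank at
least $cL^2$ at $q$. The corresponding summand has at least this dimension at
$\iota(q)+\eps'$.

The event that we used depends only on the points over the small square. If the
sample has exactly $n$ points, the law of those points has a bounded density
with respect to their law in the Poisson case, because the square has mass at
most $1/2$. So the failure probability is again $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Here $r_0,r_1,s_0,s_1$ again denote the bounds of the window. For (ii), put
$\sigma=\lambda_c/T$. Multiply marks by $\lambda_c/s_0$ and lengths by
$\sqrt{s_0/\lambda_c}$. This preserves the intensity, and the window now
contains $[r_*,\infty)\times[\lambda_c,T]$ for some $r_*<1$. Apply
Theorem~\ref{thm:rigid} to the projections onto the summands of $M_n|_W$,
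followed by the shift.

For (i), view the sample as the part of a standard process over a square $Q$ of
area $n$, and let $b=\lceil\log^2n\rceil$. All events below fail with
probability $O(1/n)$. Every unit square contains at most $b$ sample points. If
$s_1r_1^2<\lambda_c$, the components of $O_{r_1,s_1}$ have diameter at most $b$,
by Lemma~\ref{lem:perc}(ii). The module splits according to these components,
and each involves $O(b^3)$ points. This proves the first case.

Now let $s_0r_0^2>\lambda_c$. We claim that the components of
$V_{r_0,s_0}\cap Q$ for the sample have diameter $O(b^2)$. Choose $s'<s_0$ with
$s'r_0^2>\lambda_c$. By Lemma~\ref{lem:perc}(ii), around each lattice point
$z\in Q$ the offset $O_{r_0,s'}$ of the infinite process has a polygonal circuit
in each square annulus with radii $2ib$ and $(2i+1)b$, for $1\le i\le b$.

Let $Q^-$ be $Q$ shrunk by $r_0$ on every side. In $Q^-$ the circuits are
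covered by disks of the sample. If a circuit does not lie in $Q^-$, then one of
its arcs separates, within $Q^-$, the inside of its annulus from the outside.
Extend this arc to $\partial Q$ by two perpendicular segments of length $r_0$.
Sample points with marks in $(s',s_0]$ cover both segments with probability at
least $c$, independently for different $i$. So, except with probability
$e^{-cb}$, the offset of the sample separates $B(z,1)$ in $Q$ from all points at
distance more than $Cb^2$. This proves the claim.

Holes lie in the convex hull of the sample, hence in $Q$. By
Lemma~\ref{lem:basis}, the dual of $M_n|_W$ splits according to the component of
$V_{r_0,s_0}\cap Q$ that contains a hole. In a hole at $(r,s)\in W$, a point $y$
that maximizes the distance $\rho$ to $P_s$ is the circumcenter of three sample
points. All points of $Q$ closer than $\rho-r_0$ to $y$ lie in the same
component of $V_{r_0,s_0}\cap Q$, so $\rho=O(b^2)$. Each component therefore
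involves $O(b^5)$ sample points and contains $O(b^{15})$ holes at any parameter.
\end{proof}

\section{Conclusion}

For random planar data in degree one, decomposition reduces the largest
pointwise dimension by at most a constant factor. This remains true after any
approximation at a small fixed precision. The obstruction is collective, and it
disappears from every rectangular window that avoids the critical curve
$sr^2=\lambda_c$. Our constants $c$ and $\eps$ are extremely small, so the
theorems do not say at what sample size the giant summand becomes visible in
computations.

The proof is limited to the plane. It uses planar topology in
Lemma~\ref{lem:attach}, and it needs the polynomial bound on $\xi$ in
Lemma~\ref{lem:perc}. We expect giant summands in higher dimensions as well.
Function values given by a density estimate, and the degree and multicover
bifiltrations, are also not covered. Several questions remain even in our
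setting. Is the giant summand unique, and does its dimension obey a law of large
numbers? Does it appear in every window whose interior meets the critical curve,
however small the window is?

\appendix

\section{Proof of Lemma~\ref{lem:perc}}\label{app}

We use three published results.
\begin{itemize}
\item At $\lambda_c$, the probability that the offset crosses a
$\kappa r\times r$ rectangle is bounded away from $0$ and $1$, uniformly in
$r\ge1$~\cite[Theorem~1.1]{att}. By duality the same holds for the vacant set.
Circuits in disjoint annuli then show that, at $\lambda_c$, either set joins a
fixed disk to distance $r$ with probability at most $Cr^{-c}$.
\item There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following
property. For every positively associated bond percolation on $\Z^2$ that is
invariant under the lattice symmetries, if a $2j\times6j$ rectangle is crossed
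the short way with probability $t$, then it is crossed the long way with
probability at least $\psi(t)$~\cite[Theorem~1]{kt}. We apply this to the edges
of finer and finer lattices that lie in the open set $V_{1,\lambda}$, and obtain
the same inequality for $V_{1,\lambda}$.
\item If an algorithm determines a $\{0,1\}$-valued function on a finite product
space and reveals coordinate $i$ with probability $\delta_i$, then the variance
of the function is at most $\sum_i\delta_iI_i$. Here $I_i$ is the probability
that resampling coordinate $i$ changes the function~\cite{osss}. We use this as
in~\cite{drt}.
\end{itemize}

Let $e_\lambda(j)$ be the probability that $X$ crosses $[0,j]\times[0,3j]$ from
left to right. Fix a small $e_0>0$, and let $\xi$ be the least integer $j\ge10$
with $e_\lambda(j)\le e_0$.

(i) We have $e_{\lambda_c}(j)\ge2e_0$ and
$|e_\lambda(j)-e_{\lambda_c}(j)|\le Cj^2|\lambda-\lambda_c|$, which gives the
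lower bound. For the upper bound, take as coordinates the configurations in unit
squares. Determine the crossing by exploring the components of $X$ in the
rectangle that meet a uniformly chosen vertical lattice line. For every
intensity $t$ between $\lambda$ and $\lambda_c$, the set $X$ is stochastically
smaller than at $\lambda_c$. So each square is revealed with probability at most
$Cj^{-c}$. By the Poincar\'e inequality in each square and the Margulis--Russo
formula, $\sum_iI_i\le C|\partial_te_t(j)|$. Hence
\[
  |\partial_te_t(j)|\ge cj^c\,e_t(j)\big(1-e_t(j)\big).
\]
Integrating from $\lambda_c$ gives
$e_\lambda(j)\le C\exp(-cj^c|\lambda-\lambda_c|)$, and the upper bound follows.

(ii) Tile the plane by squares of side $\xi$. Such a square is joined in $X$ to
the boundary of the concentric square of side $3\xi$ with probability at most
$4e_0$, and these events have a bounded range of dependence. A component of
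diameter $t\ge20\xi$ meeting $B(0,1)$ yields a $*$-connected path of at least
$ct/\xi$ distinct such squares. For small $e_0$, a union bound over paths proves
the claim.

(iii) For $10\le j<\xi$ we have $e_\lambda(j)>e_0$. So $j\times3j$ rectangles
are crossed the long way with probability at least $\psi(e_0)$. Harris'
inequality lets us join boundedly many such crossings. Rectangles of bounded
size are entirely vacant with probability at least $c$.

(iv) A crossing of a square of side $2r'$ starts in one of $Cr'/r$ disks of
radius $r$. So $\alpha(r,r')\ge cr/r'$, and in particular $K\ge c\xi$. Crossings
of $\Ann(0;1,r)$ and $\Ann(0;r,r')$ can be joined by circuits in
$\Ann(0;r/2,r)$ and $\Ann(0;r,2r)$, together with a crossing of
$\Ann(0;r/2,2r)$. By (iii) and Harris' inequality,
$\alpha(1,r)\,\alpha(r,r')\le C\alpha(1,r')$. Using this twice,
\[
  \alpha(r,r')\le Cr\,\alpha(1,r')\le Cr\,\frac{\xi}{r'}\,\alpha(1,\xi)
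  =\frac{CrK}{\xi r'} .
\]
This completes the proof.\qed

\end{document}
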